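\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\BIAS}{\operatorname{BIAS}}
\newcommand{\VAR}{\operatorname{VAR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{A Short Proof of the Asymptotic Theory for Linear Functionals of Kernel Ridge Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tuo and Zou proved upper bounds, lower bounds and a central limit theorem for linear functionals of kernel ridge regression in a Sobolev space. We give a short proof of these results under the same assumptions. It uses one scalar function of the smoothing parameter, the squared dual norm of the functional with respect to the penalized empirical norm. The assumptions bound this function directly, and its values at two points control the variance and the worst-case bias from both sides. The argument also sharpens the lower bound on the bias and widens the range of smoothing parameters for which asymptotic normality holds.
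\end{abstract}

\section{Introduction}

Suppose that data are generated by the regression model
\[
y_i=f(x_i)+e_i,\qquad i=1,\ldots,n.
\]
The errors $E=(e_1,\ldots,e_n)$ are i.i.d.\ with mean zero and variance $\sigma^2<\infty$. The design $X=(x_1,\ldots,x_n)$ lies in a set $\Omega\subset\mathbb R^d$, and is either fixed or independent of $E$. The function $f$, which may vary with $n$, belongs to the reproducing kernel Hilbert space $\cH$ of a fixed kernel $K$. For a smoothing parameter $\lambda>0$, the kernel ridge regression (KRR) estimator is
\begin{equation}\label{krr}
\hat f=\operatorname*{argmin}_{v\in\cH}\ \frac1n\sum_{i=1}^n(y_i-v(x_i))^2+\lambda\|v\|_\cH^2 .
\end{equation}
Values, derivatives and weighted integrals of $f$ can be written as $l(f)=\langle g,f\rangle_\cH$ for a fixed $g\in\cH$, and are commonly estimated by $l(\hat f)$.

\subsection{Problem of Interest and Overview of Our Results}

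Let $\cH$ be a Sobolev space of order $m$. Tuo and Zou \cite{TZ} describe the bias, the variance and the limit law of $l(\hat f)$ in terms of two exponents $\delta\le\tau$, which bound the smoothness of $g$ from below and from above. Their main results are Theorems 1--6 of \cite{TZ}. Our contributions are as follows.

\begin{enumerate}
\item We derive all six theorems from two elementary lemmas about one function $Q$. Lemma \ref{lem:compare} bounds the variance and the worst-case bias by $Q(\lambda)$ and $Q(s)$, where $s$ is free. Lemma \ref{lem:Q} shows that $Q(s)$ lies between multiples of $s^{\tau-1}$ and $s^{\delta-1}$. The upper bounds are then immediate, and each lower bound comes from one choice of $s$. No result of \cite{TZ} is used.
\item Two conclusions become stronger; see Table \ref{tab}. The bias lower bound improves when $\delta<\tau<1$, and the condition for normality is weaker when $\delta<\tau$.
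\item The rates for derivatives hold at boundary points as well as interior points, and the uniform error bound of \cite{TZ} follows without chaining.
\end{enumerate}

\begin{table}[h]
\centering\small
\begin{tabular}{lll}
\toprule
Result & Tuo and Zou \cite{TZ} & This paper\\
\midrule
Upper bounds & Theorem 1 & Theorem \ref{th:upper}: same rates\\
Variance lower bound & Theorems 2, 3 & Theorem \ref{th:lower}: same rate\\
Bias lower bound, $\delta<1$ & Theorem 4: $\lambda^{1-(\delta/\tau)\beta}$ & Theorem \ref{th:lower}: $\lambda^{1-\beta}$\\
Bias lower bound, $\delta=1$ & Theorem 4 & Theorem \ref{th:lower}: same rate\\
Bias for fixed $f$ & Theorem 5 & Theorem \ref{th:fixed}: same rate\\
Normality, $\lambda\to0$ & Theorem 6: $n\lambda^{\theta+(1-\delta/\tau)}\to\infty$ & Theorem \ref{th:clt}: $n\lambda^{\theta+\theta(1-\delta/\tau)}\to\infty$\\
\bottomrule
\end{tabular}
\caption{Correspondence of results, with $\theta=\frac{d}{2m}<1$ and $\beta=\frac{(1-\tau)(2-\delta)}{2(1-\delta)}$.}
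\label{tab}
\end{table}

Section \ref{sec:bv} introduces $Q$, and Section \ref{sec:main} states the main results. Sections \ref{sec:ex} and \ref{sec:unif} treat examples and uniform bounds. The Supplementary Material contains the proofs; those of the main results are in Sections \ref{sec:p1}--\ref{sec:p3}.

\subsection{Related Work}

\textit{The original proof.} We know of no proof of these theorems in this generality other than that of \cite{TZ}. It studies the KRR fit $\hat g$ to noiseless values of $g$. Following \cite{TWW}, rates for $\hat g-g$ are obtained from a basic inequality, by splitting into cases and solving a system of inequalities in each. The variance lower bound is then fed back into one of these systems to bound the bias from below. Normality uses a further rate for $\hat g-g$ in $L_\infty$, and the result for fixed $f$ uses an eigenfunction expansion. Our argument avoids the case analysis, the feedback step and the expansion.

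Several ingredients are shared with \cite{TZ}. Our function $w$ equals $(g-\hat g)/\lambda$, so (\ref{VB}) below is another form of their bias and variance formulas. Our variance lower bound recasts their Cauchy--Schwarz argument with a test function. They also obtain normality from a Sobolev inequality and Lindeberg's theorem, the latter as in \cite{Huang}, and the bump functions in our examples are theirs.

\textit{Linear functionals and regularization.} The view of a ridge estimate of $l(f)$ as a minimax linear estimator goes back to Speckman \cite{Speckman}; see \cite{HMZ,MDWB} for recent work with kernels. Donoho \cite{Donoho} expresses the bias and variance of such estimators through a concave modulus of continuity and its derivative; see also \cite{AK}. The function $Q$ is a quadratic counterpart of that modulus. Similar derivative formulas are known for Tikhonov value functions \cite{IT} and for ridge regression \cite{CM}. Bounding the derivative of a concave function by a chord is the idea behind the monotone density theorem \cite{BGT}. Assumption \ref{as:delta} is known in inverse problems as a homogeneous variational inequality \cite{AEHQS}.

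\textit{Inference for KRR.} Representers for a penalized inner product, and bounds like Lemma \ref{lem:Q}(b), are used in \cite{SC} with the population norm in place of the empirical one. The quantity $sQ(s)$ is a Gaussian process posterior variance, whose relation to KRR is discussed in \cite{KHSS,YBP}. What we add is the reduction of the whole theory of \cite{TZ} to a comparison of two values of $Q$.

\section{Bias and Variance}\label{sec:bv}

Let $\langle u,v\rangle_n=n^{-1}\sum_i u(x_i)v(x_i)$ and $\|v\|_n^2=\langle v,v\rangle_n$. For $s>0$ define
\[
[u,v]_s=\langle u,v\rangle_n+s\langle u,v\rangle_\cH,\qquad [v]_s^2=[v,v]_s,\qquad
Q(s)=\sup_{v\neq0}\frac{l(v)^2}{[v]_s^2}.
\]
The norm $[\cdot]_\lambda$ is equivalent to $\|\cdot\|_\cH$. By the Riesz representation theorem there is a $w\in\cH$, not depending on $E$ or $f$, such that
\begin{equation}\label{riesz}
l(v)=[w,v]_\lambda\quad\text{for all }v\in\cH .
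\end{equation}
The first-order condition for (\ref{krr}) is
\begin{equation}\label{normal}
[\hat f,v]_\lambda=\langle f,v\rangle_n+\frac1n\sum_{i=1}^n v(x_i)e_i\quad\text{for all }v\in\cH .
\end{equation}
Take $v=w$ in (\ref{normal}) and subtract $l(f)=[w,f]_\lambda$. This gives
\begin{equation}\label{error}
l(\hat f)-l(f)=-\lambda\langle w,f\rangle_\cH+\frac1n\sum_{i=1}^n w(x_i)e_i .
\end{equation}
The first term on the right is the bias given $X$, denoted by $\BIAS_f$. The second is the \textit{variance term}, and $\VAR$ denotes its variance given $X$. Writing $B$ for the worst-case bias, we have
\begin{equation}\label{VB}
\VAR=\frac{\sigma^2}{n}V\ \text{ with }V:=\|w\|_n^2,\qquad
B:=\sup_{\|f\|_\cH\le1}|\BIAS_f|=\lambda\|w\|_\cH .
\end{equation}
By (\ref{riesz}), the supremum defining $Q(\lambda)$ equals $[w]_\lambda^2$, so
\begin{equation}\label{split}
Q(\lambda)=l(w)=V+B^2/\lambda .
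\end{equation}
Thus $Q(\lambda)$ determines a weighted sum of $V$ and $B^2$. A second value of $Q$ separates the two.

\begin{lemma}\label{lem:compare}
For every design and all $\lambda,s>0$,
\[
Q(s)-\frac{\lambda}{s}Q(\lambda)\le V\le Q(\lambda),
\qquad
\frac{Q(\lambda)-Q(s)}{s}\le\frac{B^2}{\lambda^2}\le\frac{Q(\lambda)}{\lambda}.
\]
\end{lemma}

The reason behind the lemma is that $V$ is the slope at $\lambda$ of the concave function $sQ(s)$, while $-B^2/\lambda^2$ is the slope at $\lambda$ of the convex function $Q(s)$. The proof does not need these facts.

\section{Main Results}\label{sec:main}

\subsection{Assumptions}

The four assumptions are those of \cite{TZ}.

\begin{assumption}\label{as:sob}
The set $\Omega$ is compact and convex and has interior points. For some real $m>d/2$, the spaces $\cH$ and $H^m(\Omega)$ coincide and their norms are equivalent.
\end{assumption}

We write $\theta=d/(2m)$ and $\kappa=\sup_xK(x,x)^{1/2}$. Under Assumption \ref{as:sob}, $\theta<1$ and $\kappa<\infty$.

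\begin{assumption}\label{as:delta}
For some $\delta\in(0,1]$ and $C_g>0$, we have $|l(v)|\le C_g\|v\|_{L_2}^\delta\|v\|_\cH^{1-\delta}$ for all $v\in\cH$.
\end{assumption}

\begin{assumption}\label{as:design}
There are constants $C_1$ and $C_\epsilon$ $(\epsilon>0)$, not depending on $n$ or $X$, such that the following event $\Xi_\epsilon$ has probability at least $1-\epsilon$: for all $v\in\cH$,
\begin{align}
\|v\|_{L_2}&\le\max\{C_1\|v\|_n,\ C_\epsilon n^{-m/d}\|v\|_\cH\},\label{d1}\\
\|v\|_n&\le\max\{C_1\|v\|_{L_2},\ C_\epsilon n^{-m/d}\|v\|_\cH\}.\label{d2}
\end{align}
\end{assumption}

\begin{assumption}\label{as:tau}
There are $\tau\in(0,1]$ and $C_0,R_0>0$ such that, for every $R\ge R_0$, some $v\in\cH$ satisfies $\|v\|_{L_2}=1$, $\|v\|_\cH\le R$ and $l(v)>C_0R^{1-\tau}$.
\end{assumption}

Assumptions \ref{as:delta} and \ref{as:tau} together give $C_0R^{1-\tau}<C_gR^{1-\delta}$ for all large $R$, so $\delta\le\tau$.

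From now on $\epsilon>0$ and $A_1>0$ are arbitrary but fixed. The constants $C,A_2,A_3$ depend only on $A_1$ and on those of $C_0,C_1,C_g,C_\epsilon,R_0,\delta,\tau$ that occur in the assumptions being used. Taking $A_1=1$ gives the dependence stated in \cite{TZ}. The letter $c$ denotes positive constants that may also depend on $\Omega$ and $K$, and may change between occurrences.

\begin{lemma}\label{lem:Q}
Under Assumptions \ref{as:sob}--\ref{as:design} there is a $C\ge1$ such that, on $\Xi_\epsilon$ and for all $s\ge A_1n^{-2m/d}$:
\begin{enumerate}
\item[(a)] $Q(s)\le Cs^{\delta-1}$;
\item[(b)] $\|v\|_{L_\infty}^2\le c\,s^{-\theta}[v]_s^2$ for all $v\in\cH$;
\item[(c)] $Q(s)\ge C^{-1}s^{\tau-1}$, if also Assumption \ref{as:tau} holds and $s\le R_0^{-2}$.
\end{enumerate}
\end{lemma}

The bounds on $\Xi_\epsilon$ below hold for all admissible $\lambda$ at once. Hence $\lambda$ may depend on $X$, in which case order conditions on $\lambda$ are read in probability.

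\subsection{Upper Bounds}

\begin{theorem}\label{th:upper}
Under Assumptions \ref{as:sob}--\ref{as:design}, on $\Xi_\epsilon$ and for all $\lambda\ge A_1n^{-2m/d}$,
\[
B^2\le C\lambda^{\delta},\qquad \VAR\le C\sigma^2n^{-1}\lambda^{\delta-1}.
\]
In particular, if $\lambda\gtrsim n^{-2m/d}$, then $\BIAS_f=O_\PP(\lambda^{\delta/2}\|f\|_\cH)$ and $\VAR=O_\PP(\sigma^2n^{-1}\lambda^{\delta-1})$.
\end{theorem}

\subsection{Lower Bounds}

\begin{theorem}\label{th:lower}
Under Assumptions \ref{as:sob}--\ref{as:tau} there are $A_2,A_3>0$ such that, on $\Xi_\epsilon$ and for $A_1n^{-2m/d}\le\lambda\le A_2$,
\[
\VAR\ge A_3\sigma^2n^{-1}\lambda^{\delta(\tau-1)/\tau},
\qquad
B\ge\begin{cases}A_3\lambda^{1-\beta}&\text{if }\delta<1,\\ A_3\kappa^{-1}\lambda&\text{if }\delta=1,\end{cases}
\]
where $\beta=\frac{(1-\tau)(2-\delta)}{2(1-\delta)}$. If $\delta=\tau$, the variance bound has the same order as that of Theorem \ref{th:upper}. If $\delta=\tau<1$, so does the bias bound, because then $1-\beta=\delta/2$.
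\end{theorem}

\begin{remark}\label{rem:bias}
For $\delta<1$, the exponent in Theorem 4 of \cite{TZ} is
\[
\frac{2\tau-2\delta+\delta^2-\delta^2\tau}{2\tau(1-\delta)}=1-\frac{\delta}{\tau}\beta\ \ge\ 1-\beta .
\]
We take $A_2\le1$, so our bound implies theirs. For $\delta=1$ we display the constant $\kappa$ of the fixed kernel. The proof in \cite{TZ} also depends on the kernel in this case, through the embedding of $\cH$ in $L_2$. Section \ref{sec:p4} shows that some such dependence is unavoidable.
\end{remark}

\subsection{The Choice of $\lambda$}

When $\delta=\tau<1$, the ratio $B^2/\VAR$ has exact order $n\lambda/\sigma^2$, so $\lambda\asymp n^{-1}$ balances the two errors. For a single function $f$ the bias is of smaller order than this calculation allows.

\begin{theorem}\label{th:fixed}
Suppose Assumptions \ref{as:sob}--\ref{as:design} hold, $\lambda\to0$ and $\lambda\gtrsim n^{-2m/d}$. If $f$ does not vary with $n$, then $\BIAS_f=o_\PP(\lambda^{\delta/2})$.
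\end{theorem}

\subsection{Asymptotic Normality}

\begin{theorem}\label{th:clt}
Suppose Assumptions \ref{as:sob}--\ref{as:tau} hold, the law of $e_1$ does not vary with $n$, and $\sigma^2>0$. If $\lambda\to0$ and
\begin{equation}\label{range}
\lambda^{-(2-\delta/\tau)}=o(n^{2m/d}),
\end{equation}
then $\PP(\VAR>0)\to1$ and
\[
\frac{l(\hat f)-l(f)-\BIAS_f}{\sqrt{\VAR}}\longrightarrow N(0,1)\quad\text{in distribution}.
\]
\end{theorem}

Condition (\ref{range}) is equivalent to $n\lambda^{\theta+\theta(1-\delta/\tau)}\to\infty$, and the condition of \cite{TZ} is equivalent to $n\lambda^{\theta+(1-\delta/\tau)}\to\infty$. Since $\theta<1$, theirs implies ours. Both reduce to $\lambda^{-1}=o(n^{2m/d})$ when $\delta=\tau$. In that case Theorems \ref{th:upper}--\ref{th:fixed} show that $\BIAS_f$ can be omitted from the numerator if $n\lambda\|f\|_\cH^2\to0$, or if $f$ is fixed and $\lambda=O(n^{-1})$.

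\section{Examples}\label{sec:ex}

\subsection{Point Evaluations and Derivatives}

Let $\alpha$ be a multi-index with $\theta_\alpha:=(d+2|\alpha|)/(2m)<1$. Point evaluation is the case $\alpha=0$.

\begin{corollary}\label{cor:der}
Under Assumption \ref{as:sob}, for every $x_0\in\Omega$ the functional $l(v)=D^\alpha v(x_0)$ satisfies Assumptions \ref{as:delta} and \ref{as:tau} with $\delta=\tau=1-\theta_\alpha$. Hence, if Assumption \ref{as:design} holds, $\lambda\to0$ and $\lambda^{-1}=o(n^{2m/d})$, then in probability
\[
\VAR\asymp\sigma^2n^{-1}\lambda^{-\theta_\alpha},\qquad B\asymp\lambda^{(1-\theta_\alpha)/2},
\]
and condition (\ref{range}) is met.
\end{corollary}

\subsection{$L_2$ Inner Products}

Let $l(v)=\int_\Omega hv$ with $0\ne h\in L_2$. Assumption \ref{as:delta} holds with $\delta=1$ by the Cauchy--Schwarz inequality. Since $\cH$ is dense in $L_2$, some $v\in\cH$ has $l(v)>0$, and this single function verifies Assumption \ref{as:tau} with $\tau=1$. For $\lambda$ as in Corollary \ref{cor:der} we obtain $\VAR\asymp\sigma^2/n$ and $B=O_\PP(\lambda^{1/2})$, and (\ref{range}) is met.

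\section{Uniform Bounds}\label{sec:unif}

The next result is the uniform upper bound of \cite{TZ}, where it is proved with Dudley's entropy integral. A single net is enough.

\begin{corollary}\label{cor:unif}
Suppose Assumptions \ref{as:sob} and \ref{as:design} hold, $\theta_\alpha<1$ and $n^{-2m/d}\lesssim\lambda\le1$. If $\E\exp(te_1)\le\exp(\varsigma^2t^2/2)$ for all real $t$, then
\[
\|D^\alpha\hat f-D^\alpha f\|_{L_\infty}
=O_\PP\Big(\lambda^{(1-\theta_\alpha)/2}\|f\|_\cH+\varsigma n^{-1/2}\lambda^{-\theta_\alpha/2}\sqrt{1+\log(1/\lambda)}\Big).
\]
For bounded $\|f\|_\cH$ and $\varsigma$, the choice $\lambda\asymp n^{-1}\log n$ gives the rate $(n^{-1}\log n)^{(1-\theta_\alpha)/2}$.
\end{corollary}

\section{Discussion}

Lemma \ref{lem:compare} holds for every kernel and every design. To obtain bias and variance bounds in another setting, it is therefore enough to estimate $Q$. The smoothness and design assumptions enter our main proofs only through Lemma \ref{lem:Q}, the inequality $\delta\le\tau$ and the finiteness of $\kappa$.

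Assumption \ref{as:design} is a hypothesis of the main theorems here, as it is in \cite{TZ}, where it is verified for i.i.d.\ and quasi-uniform designs. We have not revisited that verification, nor the further results of \cite{TZ} on joint normality, lower bounds for the uniform error, and the location of a minimum. We do not claim that the exponents for $\delta<\tau$ are optimal.

\appendix
\section*{Supplementary Material}

\section{Review of Sobolev Spaces}\label{sec:sob}

Under Assumption \ref{as:sob}, if $\theta_\alpha<1$, the Gagliardo--Nirenberg inequality states that
\begin{equation}\label{GN}
\|D^\alpha v\|_{L_\infty}\le c\,\|v\|_{L_2}^{1-\theta_\alpha}\|v\|_\cH^{\theta_\alpha}\quad\text{for all }v\in\cH .
\end{equation}
The main theorems use only the case $\alpha=0$, as do those of \cite{TZ}. We recall the standard derivation. A convex body has a Lipschitz boundary, so there is a linear extension operator $v\mapsto u$ from $\Omega$ to $\mathbb R^d$ that is bounded in both $L_2$ and $H^m$; see \cite[Chapter VI]{Stein}, with interpolation for fractional $m$. For $t>0$, Fourier inversion and the Cauchy--Schwarz inequality give
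\[
\|D^\alpha u\|_{L_\infty}^2\le c\int\frac{|\omega|^{2|\alpha|}\,d\omega}{1+t|\omega|^{2m}}\int(1+t|\omega|^{2m})|\mathcal Fu(\omega)|^2d\omega
\le c\,t^{-\theta_\alpha}\big(\|v\|_{L_2}^2+t\|v\|_\cH^2\big).
\]
Now take $t=\|v\|_{L_2}^2/\|v\|_\cH^2$.

For Corollary \ref{cor:unif} we also use the Sobolev embedding into a H\"older space: if $0<\gamma<\min\{1,m-|\alpha|-d/2\}$, then
\begin{equation}\label{holder}
|D^\alpha v(x)-D^\alpha v(x')|\le c\,\|v\|_\cH|x-x'|^\gamma\quad\text{for all }v\in\cH,\ x,x'\in\Omega .
\end{equation}

\section{Proofs}

\subsection{Proofs of the Supporting Lemmas}\label{sec:p1}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
The two upper bounds follow from (\ref{split}). By (\ref{riesz}) and the Cauchy--Schwarz inequality,
\[
|l(v)|\le V^{1/2}\|v\|_n+B\|v\|_\cH\le(V+B^2/s)^{1/2}[v]_s .
\]
Hence $Q(s)\le V+B^2/s\le V+\lambda Q(\lambda)/s$, which is the lower bound on $V$. Next, $2l(w)\le2Q(s)^{1/2}[w]_s\le Q(s)+[w]_s^2$. By (\ref{VB}) and (\ref{split}) this reads
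\[
2Q(\lambda)\le Q(s)+V+sB^2/\lambda^2,
\]
and $V\le Q(\lambda)$ gives the lower bound on $B$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Q}]
Put $M=\max\{C_1,C_\epsilon A_1^{-1/2}\}$, so that $C_\epsilon n^{-m/d}\le Ms^{1/2}$. By (\ref{d1}) and the definition of $[v]_s$,
\[
\|v\|_{L_2}\le M[v]_s,\qquad\|v\|_\cH\le s^{-1/2}[v]_s .
\]
Substituting these into Assumption \ref{as:delta} gives $Q(s)\le C_g^2M^{2\delta}s^{\delta-1}$, which is (a). Substituting them into (\ref{GN}) with $\alpha=0$ gives (b).

For (c), take the function $v$ of Assumption \ref{as:tau} with $R=s^{-1/2}$. Then $s\|v\|_\cH^2\le1$, and $\|v\|_n\le M$ by (\ref{d2}). Therefore $Q(s)\ge l(v)^2/[v]_s^2\ge C_0^2s^{\tau-1}/(M^2+1)$.
\end{proof}

\subsection{Proofs of the Upper and Lower Bounds}\label{sec:p2}

\begin{proof}[Proof of Theorem \ref{th:upper}]
By Lemmas \ref{lem:compare} and \ref{lem:Q}(a), both $V$ and $B^2/\lambda$ are at most $C\lambda^{\delta-1}$. The $O_\PP$ statements follow because $\epsilon$ and $A_1$ are arbitrary.
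\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Let $A_2=\min\{1,(2C^2R_0^{2\tau})^{-1/\delta}\}$, and define $s$ by $s^\tau=2C^2\lambda^\delta$. Since $\delta\le\tau$ and $\lambda\le A_2$, we have $\lambda\le s\le R_0^{-2}$. Lemmas \ref{lem:compare} and \ref{lem:Q} give
\begin{equation}\label{Vlow}
V\ge\frac{sQ(s)-\lambda Q(\lambda)}{s}\ge\frac{2C\lambda^\delta-C\lambda^\delta}{s}=C(2C^2)^{-1/\tau}\lambda^{\delta-\delta/\tau}.
\end{equation}
If $\delta<1$, define $t$ by $t^{1-\delta}=2C^2\lambda^{1-\tau}$. Then $t\ge\lambda$, and the same lemmas give
\[
\frac{B^2}{\lambda^2}\ge\frac{Q(\lambda)-Q(t)}{t}\ge\frac{C^{-1}\lambda^{\tau-1}-(2C)^{-1}\lambda^{\tau-1}}{t}
=\frac{(2C^2)^{-1/(1-\delta)}}{2C}\,\lambda^{-2\beta}.
\]
If $\delta=1$, then $\tau=1$, and (\ref{Vlow}) bounds $V$ below by a constant. Since $\|w\|_n\le\kappa\|w\|_\cH$, we have $B\ge\kappa^{-1}\lambda V^{1/2}$.
\end{proof}

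\begin{proof}[Proof of Theorem \ref{th:fixed}]
Let $\eta>0$. The functions $K(\cdot,z)$ span a dense subspace of $\cH$, so some finite sum $\sum_jb_jK(\cdot,z_j)$ lies within $\eta$ of $f$. On $\Xi_\epsilon$, for $\lambda\ge A_1n^{-2m/d}$, Lemma \ref{lem:Q}(a) and (b) give $\|w\|_{L_\infty}^2\le c\lambda^{-\theta}Q(\lambda)\le c\lambda^{\delta-1-\theta}$. By the reproducing property,
\[
|\BIAS_f|\le\eta B+\lambda\sum_j|b_j|\,|w(z_j)|
\le\lambda^{\delta/2}\Big(C^{1/2}\eta+c\,\lambda^{(1-\theta)/2}\sum_j|b_j|\Big).
\]
Let $\lambda\to0$ and then $\eta\to0$. As $\epsilon$ and $A_1$ are arbitrary, the result follows.
\end{proof}

\subsection{Proof of Asymptotic Normality}\label{sec:p3}

\begin{proof}[Proof of Theorem \ref{th:clt}]
Put $s=\lambda^{2-\delta/\tau}$. Condition (\ref{range}) says that $ns^\theta\to\infty$, so $A_1n^{-2m/d}\le s\le\lambda\le A_2$ for large $n$. On $\Xi_\epsilon$, Theorem \ref{th:upper} and (\ref{Vlow}) give $V>0$ and
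\[
s\|w\|_\cH^2\le Cs\lambda^{\delta-2}=C\lambda^{\delta-\delta/\tau}\le cV .
\]
Hence $[w]_s^2\le cV$. By (\ref{error}), the statistic in the theorem equals $\sigma^{-1}\sum_ia_ie_i$, where $a_i=w(x_i)/(nV)^{1/2}$ and $\sum_ia_i^2=1$. Lemma \ref{lem:Q}(b) gives
\[
\max_ia_i^2\le\frac{c\,s^{-\theta}[w]_s^2}{nV}\le\frac{c}{ns^\theta}\to0 .
\]
Since $\epsilon$ is arbitrary, there are numbers $r_n\to0$ with $\PP(V>0,\ \max_ia_i^2\le r_n)\to1$.

For any nonrandom unit vector $a\in\mathbb R^n$ with $\max_ia_i^2\le r_n$, and any $\eta>0$,
\[
\sum_i\E\big[a_i^2e_i^2\mathbf 1\{|a_ie_i|>\eta\}\big]\le\E\big[e_1^2\mathbf 1\{r_ne_1^2>\eta^2\}\big]\to0 .
\]
By Lindeberg's theorem, $\PP(\sum_ia_ie_i\le\sigma z)$ tends to the standard normal distribution function at $z$ along every sequence of such vectors, and therefore uniformly over them. Conditioning on $X$, which is independent of $E$, completes the proof.
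\end{proof}

\subsection{Proofs for Sections \ref{sec:ex} and \ref{sec:unif} and Remark \ref{rem:bias}}\label{sec:p4}

\begin{proof}[Proof of Corollary \ref{cor:der}]
Assumption \ref{as:delta} follows from (\ref{GN}). Choose $\phi\in C_c^\infty(\mathbb R^d)$ equal to $x^\alpha/\alpha!$ near the origin, and let $v_h(x)=\phi((x-x_0)/h)$ for $0<h\le1$. Then $l(v_h)=h^{-|\alpha|}$, and scaling the Fourier transform gives $\|v_h\|_\cH\le ch^{d/2-m}$. By convexity, $h^{-1}(\Omega-x_0)$ contains $\Omega-x_0$, and the latter set has positive measure in every neighborhood of the origin. Thus
\[
0<\int_{\Omega-x_0}\phi^2\le h^{-d}\|v_h\|_{L_2}^2\le\int_{\mathbb R^d}\phi^2 .
\]
So $v=v_h/\|v_h\|_{L_2}$ satisfies $\|v\|_\cH\le c_1h^{-m}$ and $l(v)\ge c_2h^{-m\theta_\alpha}$, with $c_1,c_2>0$ independent of $h$. For $R\ge c_1$, the choice $h=(c_1/R)^{1/m}$ verifies Assumption \ref{as:tau} with $\tau=1-\theta_\alpha$. The rates follow from Theorems \ref{th:upper} and \ref{th:lower}.
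\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unif}]
By (\ref{GN}), Theorem \ref{th:upper} applies to all the functionals $v\mapsto D^\alpha v(x)$ with the same event and the same constant. This bounds the bias uniformly in $x$.

Let $U=\hat f-\E(\hat f\mid X)$ and $\xi=n^{-1}\sum_ie_iK(\cdot,x_i)$. By (\ref{normal}), $[U,v]_\lambda=\langle\xi,v\rangle_\cH$ for all $v$. Taking $v=U$ gives $\lambda\|U\|_\cH\le\|\xi\|_\cH$. The right side is $O_\PP(\varsigma n^{-1/2})$, because $\E\|\xi\|_\cH^2\le\kappa^2\sigma^2/n$ and $\sigma\le\varsigma$.

Take a $\lambda^{1/\gamma}$-net of $\Omega$ with $N\le c\lambda^{-d/\gamma}$ points. By (\ref{holder}), the supremum of $|D^\alpha U|$ exceeds its maximum over the net by at most $c\lambda\|U\|_\cH=O_\PP(\varsigma n^{-1/2})$. Given $X$ in $\Xi_\epsilon$, (\ref{error}) and the bound $V\le C\lambda^{-\theta_\alpha}$ show that each $D^\alpha U(x)$ is sub-Gaussian with variance proxy $\nu^2=C\varsigma^2n^{-1}\lambda^{-\theta_\alpha}$. The expected maximum of the absolute values of $N$ such variables is at most $\nu\sqrt{2\log(2N)}$, which gives the stated bound.
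\end{proof}

\begin{proof}[Proof of the last claim of Remark \ref{rem:bias}]
On $\Omega=[0,1]$ take $x_i=i/n$, $l(v)=\int_0^1v$ and $\|v\|_\cH^2=\eta^2l(v)^2+\|v'\|_{L_2}^2$, where $0<\eta\le1$. The step function equal to $v(x_i)$ on $((i-1)/n,i/n]$ lies within $n^{-1}\|v'\|_{L_2}$ of $v$ in $L_2$. Hence, for every $\eta$, the assumptions hold with $m=d=\delta=\tau=C_g=R_0=1$, $C_0=1/2$ and $C_1=C_\epsilon=2$. Moreover,
\[
[w-1,v]_\lambda=l(v)-\langle1,v\rangle_n-\lambda\langle1,v\rangle_\cH\le(n^{-1}+\lambda\eta)\|v\|_\cH .
\]
Taking $v=w-1$ gives $\lambda\|w-1\|_\cH\le n^{-1}+\lambda\eta$, so $B\le n^{-1}+2\lambda\eta$. For fixed $\lambda$, the ratio $B/\lambda$ tends to zero as $n\to\infty$ and $\eta\to0$, while all the listed constants stay the same.
\end{proof}

\end{document}
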